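\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\UNil}{UNil}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sw}{sw}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ingr}[thm]{Ingredient}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}
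\numberwithin{equation}{section}

\begin{document}

\title[Smooth finite transformation groups]{A finiteness criterion\\ for smooth transformation groups\\ of locally symmetric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borel asked whether the finite transformation groups of a closed locally symmetric manifold $M$ fall into finitely many conjugacy classes. Cappell, Lubotzky and Weinberger answered this for homeomorphisms and left the smooth case open. We settle it in all dimensions $n\ge 7$, by a necessary and sufficient condition on the fixed point data of the isometries of $M$.
\begin{enumerate}
\item For $n$ odd, $\Diff^+(M)$ has finitely many classes of finite subgroups if and only if every non-trivial element of $\Isom^+(M)$ with a fixed point has order $3$ and fixes only circles.
\item For $n$ even, fixed surfaces are allowed, and the condition is arithmetic: their isotropy must have odd prime order $p$, with all primitive $p$-th roots of unity as eigenvalues, and $2$ must have even order modulo $p$.
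\end{enumerate}
The criterion extends to all closed nonpositively curved manifolds. When it fails for arithmetic reasons, there are infinitely many smooth actions that are all topologically conjugate to one isometric action.
\end{abstract}

\maketitle

\section{Introduction}

Let $M=\La\backslash H/K$ be a closed irreducible locally symmetric manifold of non-compact type and of dimension $n\ge 3$, with the metric given by the Killing form. By a theorem of Borel \cite{Bo}, a finite group of homeomorphisms of $M$ injects into $\Out(\La)$, and by Mostow rigidity \cite{Mo} the latter is the finite group $\Isom(M)$. Thus only finitely many finite groups act faithfully on $M$. Borel asked whether they act in only finitely many ways.

For continuous actions and $n\ne4$, the Trichotomy Theorem of Cappell, Lubotzky and Weinberger \cite{CLW} gives the answer. In particular, $\Homeo^+(M)$ has a continuum of conjugacy classes of finite subgroups as soon as a non-trivial element of $\Isom^+(M)$ has a fixed set of positive dimension. All but countably many of these actions are wild. For $\Diff^+(M)$, the same authors point out that the line between finitely and infinitely many classes runs elsewhere: fixed circles are sometimes compatible with finiteness, and fixed surfaces are the difficult case. They do not locate this line, and our purpose is to do so. The answer is expressed by the following notion.

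\begin{definition}\label{adm}
A finite group $G$ of orientation preserving isometries of a closed $n$-manifold is \emph{admissible} if the following hold for every $g\neq1$ in $G$ and every component $A$ of the fixed set of $g$.
\begin{enumerate}[(i)]
\item $\dim A\le 2$.
\item If $g$ has order $2$, then $n\equiv 0 \pmod 4$.
\item If $\dim A>0$, then the order of $g$ is an odd prime $p$, every primitive $p$-th root of unity is an eigenvalue of $dg$ along $A$, and $2$ has even order in $(\Z/p)^\times$.
\item If $\dim A=1$, then $g$ has order $3$.
\end{enumerate}
\end{definition}

Nothing is required of elements without fixed points. Note also that $\dim A\equiv n\pmod 2$.

\begin{thm}[Finiteness Theorem]\label{main}
Let $M$ be a locally symmetric manifold as above, of dimension $n\ge7$. Then $\Diff^+(M)$ has finitely many conjugacy classes of finite subgroups if and only if $\Isom^+(M)$ is admissible.
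\end{thm}

The topological trichotomy depends only on dimensions and on the presence of involutions. The smooth answer also depends on rotation angles and on the arithmetic of $p$, and this is visible already for hyperbolic manifolds.

\begin{cor}\label{hyp}
Let $p\ge7$ be a prime. Let $M$ be the closed hyperbolic $(p+1)$-manifold defined by a torsion free principal congruence subgroup of the identity component of the orthogonal group of
$x_1^2+\dots+x_{p+1}^2-\sqrt2\,x_0^2$ over $\Z[\sqrt2]$.
The elements of order $p$ in $\Diff^+(M)$ form finitely many conjugacy classes if and only if $2$ has even order modulo $p$. If this order is odd, infinitely many of the classes are topologically conjugate to a single isometry.
\end{cor}

So the number is finite for $p=11,13,17,19,29$ and infinite for $p=7,23,31,47$.

We deduce Theorem \ref{main} from a result on proper actions, which tells when the smooth equivariant Borel conjecture holds up to finite ambiguity. Let $M$ now be any closed oriented manifold of nonpositive curvature, with universal cover $X$ and fundamental group $\La$. For a finite group $G\le \Isom^+(M)$, let $\Ga_G$ be the group of all lifts of elements of $G$ to $X$.

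\begin{definition*}
A \emph{model} for $\Ga=\Ga_G$ is a contractible smooth $n$-manifold $Y$ with a smooth, proper, cocompact action of $\Ga$. Two models are \emph{equivalent} if they are $\Ga$-diffeomorphic, and $\cM(\Ga)$ is the set of equivalence classes. A model \emph{lies over $M$} if the canonical homotopy equivalence $Y/\La\to M$ is homotopic to a diffeomorphism.
\end{definition*}

\begin{thm}\label{npc}
Let $M$ be a closed oriented nonpositively curved manifold of dimension $n\ge7$, and let $G\le\Isom^+(M)$ be finite.
\begin{enumerate}[{\rm (a)}]
\item If $G$ is admissible, then $\cM(\Ga_G)$ is finite.
\item If $G$ is not admissible, then for some cyclic subgroup $C\le G$ the group $\Ga_C$ has infinitely many inequivalent models lying over $M$.
\item If $G$ satisfies {\rm(i)}, but {\rm(iii)} or {\rm(iv)} fails for an element of odd order, then the models in {\rm(b)} can all be taken equivariantly homeomorphic to $X$.
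\end{enumerate}
\end{thm}

Part (c) gives closed hyperbolic orbifolds with infinitely many smooth structures. A closed manifold of the same dimension has only finitely many \cite{KS}.

The mechanism behind (iii) is as follows. The Wall group $L_{n+1}(\Z\Ga)$ acts on models by surgery away from the singular set, and fixed circles and surfaces contribute to its rank. Some of these surgeries can be undone by regluing a neighborhood of the fixed set along an automorphism of its normal bundle. The $G$-signature formula compares the two operations through a matrix of cosecants, and (iii) says that this matrix is onto.

We rely on the Farrell--Jones conjecture for CAT(0) groups \cite{BL,We}. Connolly, Davis and Khan \cite{CDK} used it to classify the topological actions with discrete singular set, and condition (ii) goes back to their work. The cosecant matrix and the role of the order of $2$ were found by Ewing \cite{Ew}. Schultz \cite{Sc} and Wang \cite{W1} used its kernel to construct equivariant smoothings with exotic normal bundles; see also \cite{W3}. Our examples keep the normal bundle and come from the cokernel. They are closer in spirit to the fake manifolds of Chang and Weinberger \cite{CW}. The use of Whitehead torsion for (iv) follows Milnor \cite{Mi}; compare \cite{W2}. These works supply several sources of non-rigidity. The main point here is that the list in Definition \ref{adm} is complete.

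Section 2 collects the tools. Part (a) of Theorem \ref{npc} is proved in \S3, and parts (b) and (c) in \S4, apart from a case concerning involutions which occupies \S5. In \S6 we deduce Theorem \ref{main} and Corollary \ref{hyp}.

\begin{remark*}
For $n\geq 7$, condition (i) and parity give $n\ge 2s+4$, where $s$ is the dimension of the singular set. We use this inequality in an essential way, and we make no claim about dimensions $4$, $5$ and $6$.
\end{remark*}

\section{Some ingredients for the proof of Theorem \ref{npc}}

Write $\Ga=\Ga_G$. Centralizers in $\Ga$ are denoted by $Z_g$, $Z_F$, and normalizers by $N_F$. Finite subgroups of $\Ga$ inject into $G$, and the components in Definition \ref{adm} are the images of the sets $X^g$ with $g\in\Ga$ of finite order. For $F$ finite, $Z_F$ acts cocompactly on the contractible manifold $X^F$, so $H_a(Z_F;\Q)=0$ for $a>\dim X^F$.

The space $X$ is the universal proper $\Ga$-space. Hence every model has a $\Ga$-map to $X$, unique up to $\Ga$-homotopy, and we orient the model so that this map has degree one. The group $\Ga$ satisfies the Farrell--Jones conjecture in $K$- and $L$-theory \cite{BL,We}. By \cite{FJ}, $\Wh(\La)=0$ and $Y/\La\to M$ is always homotopic to a homeomorphism. By \cite{KS}, the smooth structure set of $M$ is therefore finite.

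We begin with the arithmetic input, which for $m$ prime is due to Ewing \cite{Ew}.

\begin{ingr}\label{csc}
Let $m>1$ be odd, and let $E$ be a set of integers $k$ prime to $m$ with $0<k<m/2$. The functions $j\mapsto\csc(2\pi jk/m)$, $k\in E$, span the odd functions on $\Z/m\setminus\{0\}$ if and only if $m$ is prime, $|E|=(m-1)/2$, and $2$ has even order modulo $m$. In that case they form a basis.
\end{ingr}

\begin{proof}
The space in question has dimension $(m-1)/2$, so the first two conditions are necessary. Assume them. Up to sign, our functions are all the translates of $\csc(2\pi j/m)$ on the group $(\Z/m)^\times$. They span if and only if its Fourier coefficient at every odd character $\chi$ is non-zero. Since $\csc2\theta=\cot\theta-\cot2\theta$,
\[
\sum_j\chi(j)\csc\frac{2\pi j}{m}=(1-\bar\chi(2))\sum_j\chi(j)\cot\frac{\pi j}{m}=(1-\bar\chi(2))\,\frac{2m}{\pi}\,L(1,\chi).
\]
By Dirichlet's theorem $L(1,\chi)\ne0$. An odd $\chi$ with $\chi(2)=1$ exists exactly when $-1$ is not a power of $2$, that is, when $2$ has odd order.
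\end{proof}

Next we recall the $L$-groups of $\Ga$ tensored with $\CC$, where decorations do not matter. Let $F$ be finite and $b$ even. The multisignature identifies $L_b(\CC F)\otimes\CC$ with the class functions on $F$, and $L_b(\Z F)\otimes\CC$ with those satisfying $f(h^{-1})=(-1)^{b/2}f(h)$. For $b$ odd both vanish \cite[\S13A]{Wa}.

Let $P$ be a $j$-manifold without boundary with a smooth, proper, cocompact, orientation preserving action of a discrete group $\Ga$. Its complex chains form a finite projective Poincar\'e complex. So $P$ has a symmetric signature $\sigma(P)\in L_j(\CC\Ga)\otimes\CC$, which is a bordism invariant and is compatible with products and induction \cite{Ra}.

For $g\in\Ga$ of order $m$, let $\delta_g$ be the function on $\langle g\rangle$ equal to $m$ at $g$ and to $0$ elsewhere. The space $H_a(Z_g;\CC)$ is spanned by closed framed manifolds $B\to BZ_g$. If $\widetilde B$ is the associated cover, let $\beta_g[B]$ be the image of $\delta_g\otimes\sigma(\widetilde B)$ under the multiplication $\langle g\rangle\times Z_g\to\Ga$. L\"uck's Chern character \cite{Lu1} (see also \cite[\S8]{LR}) and the Farrell--Jones conjecture give the following.

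\begin{ingr}\label{rat}
The maps $\beta_g$ induce an isomorphism
\[
\bigoplus_{(g)}\ \bigoplus_{a\equiv j\ (2)}H_a(Z_g;\CC)\ \cong\ L_j(\CC\Ga)\otimes\CC ,
\]
where $(g)$ runs over the conjugacy classes of elements of finite order. Write $\ch_g(x)\in H_*(Z_g;\CC)$ for the components of $x$. Then $L_j(\Z\Ga)\otimes\CC$ embeds as the subspace on which $\ch_{g^{-1}}=(-1)^{(j-a)/2}\ch_g$ in each degree $a$.
\end{ingr}

For $P$ as above, let $\mathcal L(g,P)\in H^*(P^g;\CC)$ be the class in the $G$-signature theorem \cite{AS}, with twisted coefficients if necessary:
\[
\mathcal L(g,P)=L(P^g)\,\frac{e(\nu_{-})}{L(\nu_{-})}\,\prod_r\coth\Big(x_r+\frac{i\theta_r}{2}\Big).
\]
Here $\nu_-$ is the $(-1)$-eigenbundle of $g$, and the $x_r$ are the Chern roots of the rest of the normal bundle, with rotation angles $\theta_r$. We need a higher $G$-signature formula of the kind studied in \cite{RW}.

\begin{prop}\label{sig}
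The class $\ch_g\sigma(P)$ is the image in $H_*(Z_g;\CC)$ of $\mathcal L(g,P)\cap[P^g/Z_g]$, where $[P^g/Z_g]$ is the orbifold fundamental class.
\end{prop}

\begin{proof}
Both sides are invariants of oriented proper cocompact $\Ga$-bordism. Apply the Chern character of \cite{Lu1} to this equivariant homology theory. It shows that the bordism groups are rationally spanned by manifolds
$P=\Ga\times_{F\times Z_F}(A\times\widetilde B)$, with $F\le\Ga$ finite, $A$ a closed oriented $F$-manifold, and $B\to BZ_F$ a closed framed manifold. As a class function,
$\sigma(A)=|F|^{-1}\sum_{h\in F}\sign(h,A)\,\mathrm{ind}_{\langle h\rangle}^F\delta_h$. Therefore
\[
\sigma(P)=|F|^{-1}\sum_{h\in F}\sign(h,A)\,\beta_h[B].
\]
On the other side, the union of the orbifolds $P^g/Z_g$ over all classes $(g)$ is $(\coprod_{h\in F}A^h)/F\times B$. Since $B$ is framed, the term indexed by $h$ contributes $|F|^{-1}\langle\mathcal L(h,A),[A^h]\rangle[B]$. The two expressions agree by the $G$-signature theorem for $A$.
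\end{proof}

We will have $\dim P^g\le3$. Suppose that $g$ has odd order $m$ and that $\langle g\rangle$ acts freely on the normal spheres of $P^g$. Write the normal bundle as $\bigoplus_{k\in E}\nu_k$, with $E$ as in Ingredient \ref{csc}, where $g$ acts on $\nu_k\ne0$ by $e^{2\pi ik/m}$. Expanding $\coth$ to first order gives, for $j\not\equiv0 \pmod m$,
\begin{equation}\label{AS}
\mathcal L(g^j,P)=\Theta_j\Big(1+2i\sum_{k\in E}\csc\frac{2\pi jk}{m}\;c_1(\nu_k)\Big).
\end{equation}
The number $\Theta_j\neq0$ depends only on the normal representation, and $\Theta_{-j}=(-1)^{c/2}\Theta_j$, where $c$ is the codimension. If $g$ is an involution and $c>\dim P^g$, then $\mathcal L(g,P)=0$ because of the Euler class.

\begin{ingr}\label{smith}
Assume {\rm(i)}. If $Y$ is a model and $C\le\Ga$ has prime order $p$, then $Y^C$ is diffeomorphic to $X^C$.
\end{ingr}

\begin{proof}
By Smith theory $Y^C$ is an $\mathbb F_p$-acyclic manifold, and it is orientable if $p$ is odd. The group $\La\cap Z_C$ acts freely and cocompactly on $Y^C$ and on $X^C$. After passing to a subgroup of finite index, the quotients are closed $\mathbb F_p$-orientable manifolds with the same mod $p$ homology. So they have the same dimension. It is at most $2$, so $Y^C$ is a point, a line or a plane.
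\end{proof}

Assume (i), and let $S$ be the singular set of a model $Y$. An \emph{exterior} of $Y$ is a compact submanifold $W$ of $(Y\setminus S)/\Ga$ whose complement is an open collar on $\partial W$. Thus $Y=R\cup\widetilde W$, with $R$ a closed neighborhood of $S$. By general position, $\widetilde W$ is $(n-\dim S-2)$-connected. In particular
\begin{equation}\label{conn}
\pi_1W=\Ga,\qquad \pi_jW=0\quad(2\le j\le n-4).
\end{equation}

For $\tau\in\Wh(\Ga)$, we may replace $W$ by the other end of the $h$-cobordism rel boundary with torsion $\tau$. This gives a new model $Y'$, and we write $Y\sim Y'$. For $x$ in
\[
L:=L^h_{n+1}(\Z\Ga),
\]
Wall realization \cite[\S10]{Wa} gives a normal cobordism $V$ rel boundary, with obstruction $x$, from the identity of $W$ to a homotopy equivalence $W'\to W$. We put $x\cdot Y=R\cup\widetilde W'$. Both constructions are compatible with enlarging $W$, and any two exteriors lie in a third. Hence $\Wh(\Ga)$ acts on $\cM(\Ga)$, and $L$ acts on $\cM(\Ga)/\!\sim$. Let $I(Y)\le L$ be the stabilizer of the class of $Y$.

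If $x\in I(Y)$, we can choose $V$ so that there is an equivalence $\varphi\colon R\cup\widetilde W'\to Y$. Let $P(V,\varphi)$ be the $\Ga$-manifold obtained from $\widetilde V\cup(R\times[0,1])$ by gluing its ends with $\varphi$. Near its singular set it is the mapping torus of $\varphi$.

\begin{prop}\label{torus}
In this situation $\ch_g(x)=\ch_g\sigma(P(V,\varphi))$ for all $g$.
\end{prop}

\begin{proof}
The normal map extends over $R\times[0,1]$ and gives a $\Ga$-map to $X\times[0,1]$. Its restrictions to the two ends agree up to $\Ga$-homotopy under $\varphi$. We obtain a degree one map $P(V,\varphi)\to X\times S^1$ whose kernel Poincar\'e complex is the symmetrized surgery kernel of $V$. Finally $\sigma(X\times S^1)=0$, since $X\times S^1$ bounds.
\end{proof}

The last ingredient concerns torsion in $L$. For a group $\Pi$, let $U_j(\Pi)$ be the relative term of the assembly map
$H^\Pi_j(\underline E\Pi;\mathbf L^{-\infty})\to L_j^{-\infty}(\Z\Pi)$ for the family of finite subgroups. It is functorial in $\Pi$ and commutes with directed unions.

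\begin{ingr}\label{unil}
Let $D=\Z/2*\Z/2$.
\begin{enumerate}[{\rm(1)}]
\item \cite{Ca1} The group $L_j(\Z D)$ is the direct sum of the subgroup generated by the images from finite subgroups and of $U_j(D)=\UNil_j(\Z;\Z,\Z)$.
\item \cite{CD} $U_j(D)$ is a torsion group, and it vanishes for $j\equiv0,1\pmod4$.
\item \cite{Kh} For $F$ of odd order, $\UNil_j(\Z F;\Z F,\Z F)\cong U_j(D)$.
\item \cite{BDK} If $\sw$ is induced by exchanging the free factors of $D$, then $1+\sw$ has infinite image on $U_3(D)$.
\end{enumerate}
\end{ingr}

Statement (4) is read off from the calculation of the switch map in \cite{BDK}. There $U_3(D)$ is identified with the product of $t\,\Z/4[t]/\{2f(t^2)-2f(t)\}$ and $t\,\Z/2[t]$, and $\sw(f,f')=(f,f'+\bar f)$, where $\bar f$ is the reduction of $f$ mod $2$.

\section{Proof of Theorem \ref{npc}(a)}

Let $G$ be admissible. We show that the classes of $\sim$ are finite (Step II), that $L$ has finitely many orbits on $\cM(\Ga)/\!\sim$ (Steps III and IV), and that each orbit is finite (Step V).

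Put $d=1$ if $n$ is odd and $d=2$ if $n$ is even. Let $\cC$ be the set of subgroups $C\le\Ga$ of prime order with $\dim X^C=d$. They have odd order and form finitely many conjugacy classes.

\medskip
\noindent{\bf Step I: The singular set.} Let $F\ne1$ be a finite subgroup with $\dim X^F>0$. By (iii), its non-trivial elements have odd prime order. So $X^F$ has even codimension, its dimension is $d$, and $F$ acts freely on the normal sphere. A group of odd order acting freely and linearly on a sphere has cyclic Sylow subgroups and non-trivial center \cite[Chapter 5]{Wo}. As $F$ has no element of composite order, $F\in\cC$.

We claim that for every model $Y$ and every finite $F\neq1$, the set $Y^F$ is a Euclidean space of dimension $\dim X^F$. If $F$ contains an involution, this involution has a single fixed point in $X$. It acts there by $-1$, so it is central in $F$. By Ingredient \ref{smith} it has a single fixed point in $Y$, which is then $Y^F$. If $F$ has odd order, it is solvable, so it has a subnormal series beginning with a group of prime order. Now apply Ingredient \ref{smith} and the fact that smooth finite group actions on the line and the plane are linear. The dimensions agree because $Z_F$ acts cocompactly on both $X^F$ and $Y^F$.

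Call $y\in Y$ a \emph{vertex} if it is the only fixed point of its stabilizer. By the claim, taking stabilizers is a bijection from the vertices to the maximal finite subgroups $F$ for which $X^F$ is a point. So the vertices of any two models correspond canonically. Every other singular point has its stabilizer in $\cC$. Thus the sets $Y^C$, $C\in\cC$, meet only at vertices, and $N_C/C$ acts freely on $Y^C$ away from the vertices. If $n$ is odd, all finite subgroups have odd order and there are no vertices.

\medskip
\noindent{\bf Step II: The groups $\Wh(\Ga)$ and $L$.} An infinite virtually cyclic subgroup of $\Ga$ preserves a geodesic, which is fixed pointwise by its maximal finite normal subgroup $F$. By Step I, $F$ is trivial or in $\cC$. Involutions are central in the finite groups containing them, so our subgroup is $F\rtimes\Z$ or $F\times D$. By (ii), the second kind occurs only if $4\mid n$.

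The Nil terms in $K_j$ of these groups vanish for $j\le1$. For $F\rtimes\Z$ with $|F|=p$, this follows from the Mayer--Vietoris sequence, since $\Z F$ is the pullback of surjections of regular rings $\Z[e^{2\pi i/p}]\to\mathbb F_p\leftarrow\Z$, compatibly with automorphisms of $F$. The case of $F\times D$ reduces to that of $F\times\Z$ by \cite{DKR}. So for $j\le1$ the group $K_j(\Z\Ga)$ is a quotient of $H_j^\Ga(X;\mathbf K)$. By the corresponding facts for finite groups \cite{Car,LR}, it is finitely generated, and zero for $j\le-2$.

By \cite{Lu1}, $\Wh(\Ga)\otimes\Q$ is spanned by the images of
\[
\Wh(C)\otimes\Q,\qquad H_1(Z_C;\Q)\otimes\widetilde K_0(\Z C),\qquad H_2(Z_C;\Q)\otimes K_{-1}(\Z C),
\]
for finite cyclic $C\ne1$. The second group vanishes because $\widetilde K_0(\Z C)$ is finite. The third vanishes because $H_2(Z_C;\Q)=0$ unless $C\in\cC$, in which case $K_{-1}(\Z C)=0$. The involution is trivial on each $\Wh(C)$ \cite{Mi}, hence on $\Wh(\Ga)\otimes\Q$. If $n$ is odd, only $C=\Z/3$ occurs, and $\Wh(\Ga)$ is finite. In both parities, the elements $\tau+(-1)^n\bar\tau$ form a subgroup of finite index. They are the torsions of doubled $h$-cobordisms, so they act trivially on $\cM(\Ga)$. Hence \emph{the classes of $\sim$ are finite.}

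In $L$-theory the groups $F\rtimes\Z$ contribute nothing to $U_*(\Ga)$ \cite[Lemma 4.2]{Lu2}. As in \cite{CDK}, a subgroup $F\times D$ preserves exactly one geodesic, the one through the fixed points of its involutions. So it lies in a unique maximal virtually cyclic subgroup, and the latter is its own normalizer. By \cite[\S2]{LW}, $U_{n+1}(\Ga)$ is therefore a direct sum of groups $\UNil_{n+1}(\Z F;\Z F,\Z F)$. Decorations are irrelevant here, as the Nil terms vanish. Since $n+1\equiv1\pmod 4$ whenever there is a summand, Ingredient \ref{unil} gives $U_{n+1}(\Ga)=0$.

Thus $L^{-\infty}_{n+1}(\Z\Ga)$ is a quotient of the finitely generated group $H_{n+1}^\Ga(X;\mathbf L^{-\infty})$. The Rothenberg sequences relating it to $L$ involve finitely many non-zero Tate groups, all finite. Hence \emph{$L$ is finitely generated.}

\medskip
\noindent{\bf Step III: Neighborhoods.} We show: \emph{every infinite sequence of models $Y_i$ has a subsequence whose singular sets have neighborhoods that are $\Ga$-diffeomorphic, preserving orientations.} We pass to subsequences freely, and always call the first term $Y_1$.

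A finite group has finitely many representations of dimension $n$. So we may identify small linear balls around the vertices of all the $Y_i$, and assume that the normal representation of each $C\in\cC$ is independent of $i$.

Fix $C\in\cC$. The group $N_C/C$ is infinite cyclic if $d=1$, and is a cocompact planar discontinuous group without reflections if $d=2$. Isomorphisms of such groups are geometric \cite[Chapter 6]{ZVC}, so there are $N_C$-diffeomorphisms $f_i\colon Y_1^C\to Y_i^C$. They match the vertices at which $N_C/C$ is not free. An equivariant isotopy makes them match the remaining vertices too. There are finitely many possibilities for the local orientations. So we may assume that $f_i$ agrees with the chosen identification near each vertex, and preserves the orientation of the fixed set used in \eqref{AS}.

It remains to extend over $Y_1^C$ the identification of the normal bundles given near the vertices. An extension is a section of a bundle over the compact $d$-manifold
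\[
B=(Y_1^C\setminus\text{discs about the vertices})/N_C .
\]
The fiber is a product of unitary groups, one for each $\nu_k$, so it is connected. If $d=1$ the section exists. If $d=2$ there is one obstruction $o(Y_1,Y_i)$, in the finitely generated group $H^2(B,\partial B;\pi_1(\text{fiber}))$.

Pull this class back to the closed oriented surface $\Sigma=Y_1^C/(\La\cap Z_C)$. By transfer, the pullback is rationally injective. The result is the list of differences between the Chern numbers $c_1(\nu_k)[\Sigma]$ in $Y_1$ and in $Y_i$. Now $\sigma(Y_i)=\sigma(X)$, since $Y_i\to X$ induces a chain equivalence over $\CC\Ga$. By Proposition \ref{sig} in degree $0$ and \eqref{AS}, the numbers
\[
\sum_k\csc\frac{2\pi jk}{p}\;c_1(\nu_k)[\Sigma],\qquad j=1,\dots,p-1,\quad p=|C|,
\]
do not depend on $i$. By (iii) and Ingredient \ref{csc}, neither do the Chern numbers. So the classes $o(Y_1,Y_i)$ are torsion, and on a subsequence they are equal. There $o(Y_i,Y_{i'})=o(Y_1,Y_{i'})-o(Y_1,Y_i)=0$.

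Do this for each conjugacy class in $\cC$, and use the exponential maps of invariant metrics which are flat on the balls. This identifies neighborhoods of the singular sets. On a further subsequence the identifications preserve orientations. We take for $R$ a smoothed union of the balls and of thin disc bundles.

\medskip
\noindent{\bf Step IV: Exteriors.} We show: \emph{if $Y_i=R\cup\widetilde W_i$ is an infinite sequence of models with the same oriented $R$, then for some $i\ne i'$ there is a normal cobordism rel boundary from the identity of $W_i$ to a homotopy equivalence $W_{i'}\to W_i$ inducing the identity of $\Ga$.} Following the strategy of \cite{Kr}, we find the cobordism first and the map afterwards.

The Borel construction of each $Y_i$ is a $B\Ga$ containing $R_{h\Ga}$. The tangent bundles give stable bundles $\xi_i$ on $B\Ga$ which are identified over $R_{h\Ga}$. Their rational Pontryagin classes agree: $H^*(\Ga;\Q)$ injects into $H^*(M;\Q)$, and there we can apply \cite{FJ} and Novikov's theorem. Moreover $H^j(R_{h\Ga};\Q)=H^j(S/\Ga;\Q)=0$ for $j\geq 3$. So the Pontryagin character of $\xi_i-\xi_1$ vanishes already in $H^{*}(B\Ga,R_{h\Ga};\Q)$.

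Let $(B,B_0)$ be a finite $(n+2)$-skeleton of the pair $(B\Ga,R_{h\Ga})$. Then $\xi_i-\xi_1$ lies in the finite torsion subgroup of $KO^0(B,B_0)$. On a subsequence, all the $\xi_i$ are isomorphic over $B$, rel $B_0$, to one oriented stable bundle $\xi$.

The closed manifolds $W_i\cup-W_1$ now map to $B$, with stable tangent bundle pulled back from $\xi$. The bordism group of such manifolds is finitely generated, and rationally it is $H_n(\Ga;\Q)$. There the class of $W_i\cup-W_1$ is $[Y_i/\Ga]-[Y_1/\Ga]=0$. So two of the bordism classes coincide. We get a cobordism $V$ rel boundary from $W_i$ to $W_{i'}$ over $(B,\xi)$. As $\dim V\ge8$, surgery makes $V\to B$ $4$-connected. By \eqref{conn}, the pair $(V,W_{i'})$ is then $3$-connected.

We want to extend the projection $W_i\cup(\partial W_i\times[0,1])\to W_i$ over $V$. The obstructions lie in
\[
H^{j+1}(V,W_i;\pi_jW_i)\cong H_{n-j}(V,W_{i'};\pi_jW_i),\qquad j\ge2 .
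\]
These groups vanish for $j\le n-4$ by \eqref{conn}, and for $j\ge n-3$ by $3$-connectivity. The resulting retraction commutes with the maps to $B$ up to relative homotopy, since $\pi_jB=0$ for $2\le j\le n+1$. So it gives a degree one normal map $V\to W_i\times[0,1]$. Its restriction $W_{i'}\to W_i$ lifts and extends by the identity of $R$ to a map of contractible spaces $Y_{i'}\to Y_i$. By the Mayer--Vietoris sequence it is a homology isomorphism on universal covers, and hence a homotopy equivalence.

In particular $Y_{i'}\sim x\cdot Y_i$, where $x$ is the obstruction of $V$. Together with Step III, this shows that \emph{$L$ has finitely many orbits.}

\medskip
\noindent{\bf Step V: Stabilizers.} Since $L$ is finitely generated, it suffices to prove that $I(Y)$ spans $L\otimes\CC$ for every model $Y$. By Ingredient \ref{rat} and parity, the components of $x\in L\otimes\CC$ are
\[
\ch_1(x)\in\bigoplus_{k\ge1}H_{n+1-4k}(\Ga;\CC),\qquad
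\ch_g(x)\in H_{d-1}(Z_C;\CC)\quad(1\ne g\in C\in\cC).
\]

The group $I(Y)$ contains the obstructions of all normal maps to $W\times[0,1]$ that are diffeomorphisms on the boundary. After tensoring with $\CC$, their normal invariants form the space $\bigoplus_{k\ge1}H_{n+1-4k}(W;\CC)$. The obstruction is, up to normalization, the map to $H_*(\Ga;\CC)$ followed by $\beta_1$ \cite[\S13B]{Wa}. By \eqref{conn}, $H_a(W)\to H_a(\Ga)$ is onto for $a\le n-3$. So $I(Y)\otimes\CC$ contains the summand of $g=1$.

Fix $C\in\cC$. Let $\mathcal Y$ be the space of families $(y_g)_{1\neq g\in C}$ in $H_{d-1}(Z_C;\CC)$ with $y_{g^{-1}}=(-1)^{(n-d+2)/2}y_g$. The summand of $L\otimes\CC$ belonging to $C$ is the space of invariants $\mathcal Y^{N_C}$.

Let $\mathcal G=\bigoplus_{k\in E}H^1(Z_C;\CC)$. Given $Z_C$-invariant maps $\psi_k\colon Y^C\to S^1$ equal to $1$ near the balls, multiplication by $\psi_k$ on $\nu_k$ is an automorphism $\gamma$ of the normal bundle. It has a class $u(\gamma)=([\psi_k])\in\mathcal G$, and such classes span $\mathcal G$. On the mapping torus of $\gamma$, the class $c_1(\nu_k)$ is $[\psi_k]\times[S^1]^*$ plus a class pulled back from $Y^C/Z_C$. The pulled back class is dual to a multiple of the circle factor, which maps to zero in $H_*(Z_C;\CC)$. So by \eqref{AS}, for a generator $g$ of $C$, the fixed point classes of the mapping torus are given up to a common sign by
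\[
\Phi(u)_{g^j}=2i\,\Theta_j\sum_{k\in E}\csc\frac{2\pi jk}{p}\;u_k\cap[Y^C/Z_C].
\]

The group $Z_C$ preserves the complex structure of the normal bundle, and hence the orientation of $Y^C$. By Poincar\'e duality, (iii) and Ingredient \ref{csc}, $\Phi\colon\mathcal G\to\mathcal Y$ is an isomorphism. The finite group $N_C/Z_C$ acts on the automorphisms $\gamma$ by conjugation, and $\Phi$ is equivariant because the fixed point classes are natural. The automorphisms $\gamma$ commute with each other, so the product of the conjugates of any one of them is $N_C$-equivariant. Hence $\mathcal Y^{N_C}$ is spanned by the elements $\Phi(u(\gamma))$ with $\gamma$ equivariant under $N_C$.

Extend such a $\gamma$ to a $\Ga$-diffeomorphism of $R$, equal to the identity off the translates of the tube around $Y^C$. Apply Step IV to the sequence in which every model is $Y$, but $R$ is embedded in the $i$-th term by $\gamma^i$. We obtain $x\in I(Y)$, for which $P(V,\varphi)$ is the mapping torus of $\gamma^r$ near its singular set, with $r\ne0$. By Propositions \ref{sig} and \ref{torus}, the component of $x$ at $C$ is $\pm r\,\Phi(u(\gamma))$, and its components at the other conjugacy classes in $\cC$ vanish. So $I(Y)$ spans $L\otimes\CC$. This proves part (a).\hfill$\square$

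\section{Proof of Theorem \ref{npc}(b) and (c)}

Suppose that $G$ is not admissible. Replacing an offending element $g$ by a power if necessary, we are in one of the following cases. Here $A$ is a component of the fixed set of $g$, $d=\dim A$, and (i) holds for $G$ in Cases 2--4.
\begin{enumerate}[1.]
\item $g$ has prime order and $d\ge3$.
\item $d\in\{1,2\}$, and either $g$ has odd order and violates (iii), or $g$ is an involution and $n\equiv0,3\pmod4$.
\item $d=1$ and $g$ has prime order $p\ge5$.
\item $g$ is an involution and $n\equiv1,2\pmod4$.
\end{enumerate}
Let $C=\langle g\rangle$ have order $m$. Lift $g$ so that it fixes a point of $X$ over $A$. Then $\Ga=\Ga_C=\La\rtimes C$.

In Cases 2--4, the manifold $(x\cdot X)/\La$ is obtained from $M$ by the action of the transfer of $x\in L$. The smooth structure set of $M$ is finite, so
\begin{equation}\label{over}
x\cdot X\text{ lies over }M\text{ for all }x\text{ in a subgroup of finite index of }L.
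\end{equation}
Thus in Cases 2 and 4, part (b) follows once $I(X)$ is shown to have infinite index in $L$. For Case 4 this is done in \S5.

\medskip
\noindent{\bf Case 1.} Here the first construction of \cite[\S4]{CLW} can be carried out smoothly. Let $\rho$ be the normal representation of $A$. Let $Q$ be a compact contractible smooth $(d+1)$-manifold with $\pi_1\partial Q\ne1$ \cite{Ma,Ke}. By the $h$-cobordism theorem, $\partial(Q\times D(\rho))$ is a standard $n$-sphere, on which $C$ acts with fixed set $\partial Q$. The equivariant connected sum of $M$ with $k$ copies of this sphere gives a model lying over $M$. It replaces $A$ by $A\,\#\,k\,\partial Q$, so by Grushko's theorem these models are pairwise inequivalent.

\medskip
\noindent{\bf Case 2.} By (i) and parity, $C$ acts freely on the normal spheres of $A$. The elements $g^j\neq1$ are pairwise non-conjugate in $\Ga$, and each has centralizer $C\times\pi_1A$. Let $\Omega$ be the space of functions on $C\setminus\{1\}$ with $f(h^{-1})=(-1)^{(n-d+2)/2}f(h)$. For $m$ odd, let $\Omega_0\subset\Omega$ be spanned by the functions $g^j\mapsto\Theta_j\csc(2\pi jk/m)$, $k\in E$. For $m=2$, let $\Omega_0=0$.

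We have $\Omega_0\ne\Omega$. For $m$ odd this is Ingredient \ref{csc}, and for $m=2$ it holds because $4$ divides $n-d+2$. If $x\in I(X)$, the fixed set of $g$ in $P(V,\varphi)$ has dimension $d+1\le3$ and the same normal representation as $A$. So Propositions \ref{sig} and \ref{torus} give
\begin{equation}\label{constraint}
(\ch_{h}x)_{1\ne h\in C}\ \in\ \Omega_0\otimes H_{d-1}(A;\CC)\qquad\text{for all }x\in I(X).
\end{equation}

Choose $u\in L^s_{n-d+2}(\Z C)$ whose multisignature, restricted to $C\setminus\{1\}$, is not in $\Omega_0$. If $d=1$, let $T\subset A$ be a point. If $d=2$, let $T$ be a two-sided simple closed curve which is non-zero in $H_1(A;\Q)$; every closed aspherical surface has one. Let $x\in L$ be the image of $u\times[T]$. Then $\ch_h(x)=m^{-1}\sign(h,u)[T]$ for $1\ne h\in C$. By \eqref{constraint}, no non-zero multiple of $x$ lies in $I(X)$. So the models $(kx)\cdot X$, $k\in\Z$, are pairwise inequivalent, and by \eqref{over} infinitely many of them lie over $M$.

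We show by Mazur's infinite repetition argument that they are equivariantly homeomorphic to $X$. The normal bundle of $A$ is equivariantly trivial near $T$; for $m=2$ this uses that $T$ is two-sided and $M$ is oriented. So the free part of a neighborhood of $T$ in $M/C$ is $\Sigma\times J\times T$. Here $\Sigma=S^{n-d-1}/C$ and $J=(0,1]\times[-1,1]$, the first coordinate of $J$ measuring the distance from $A$.

For $v\in L^s_{n-d+2}(\Z C)$, let $E_v\to\Sigma\times D^2$ be the structure rel boundary obtained by realizing $v$. The model $(kx)\cdot X$ arises by inserting $E_{ku}\times T$ over a disc in $J$. By the $s$-cobordism theorem, $E_v$ and $E_{-v}$ placed side by side are diffeomorphic to $\Sigma\times D^2$ rel boundary.

Now insert $E_{ku},E_{-ku},E_{ku},\dots$, each multiplied by $T$, over a row of disjoint discs converging to $(0,0)$. Define the neighborhoods of points of $A$ by means of the projection to $\bar J\times T$, and lift the construction to $X$. Cancelling the insertions in the pairs $(1,2),(3,4),\dots$ gives $X$. Cancelling the pairs $(2,3),(4,5),\dots$ gives $(kx)\cdot X$. The cancellations preserve the $T$-coordinate and change the $J$-coordinate by amounts tending to zero. So they extend by the identity over the fixed set, and give the required equivariant homeomorphism.

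\medskip
\noindent{\bf Case 3.} Here $n$ is odd. The group $\Wh(C)$ is free abelian of rank $(p-3)/2>0$, with trivial involution \cite{Mi}. It is a retract of $\Wh(\Ga)$, since $C$ is a retract of $\Ga$. For $\tau\in\Wh(C)$, let $E_\tau$ be the other end of the $h$-cobordism on $\Sigma\times D^2$ rel boundary with torsion $\tau$. Insert it as in Case 2, to get a model $Y_\tau$. This model lies over $M$ because $\Wh(\La)=0$. The same repetition argument shows that it is equivariantly homeomorphic to $X$.

The $\Ga$-map $Y_\tau\to X$ is a $\Ga$-homotopy equivalence. In smooth equivariant triangulations, it induces an equivalence of the chain complexes relative to the singular sets. These are finite based free $\Z\Ga$-complexes. The torsion of this equivalence depends only on the class of $Y_\tau$ in $\cM(\Ga)$, because the map is unique up to $\Ga$-homotopy and the triangulations are unique \cite{Il}. By the duality formula \cite[\S10]{Mi}, it equals $\pm(\tau-(-1)^n\bar\tau)=\pm2\tau$. So the $Y_\tau$ are pairwise inequivalent.

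Cases 2 and 3 together prove part (c).

\section{The case of involutions, $n\equiv1,2\pmod4$}

We are in Case 4, so all finite subgroups of $\Ga$ have order at most $2$. The singular set $S$ of $X$ is the disjoint union of the Euclidean spaces $X^a$, where $a$ runs over the involutions. Put $s=\dim S$, so that $n\ge2s+4$. The next two propositions show that $I(X)$ has infinite index in $L$, and so finish the proof of Theorem \ref{npc}.

\begin{prop}
The group $I(X)$ is finitely generated.
\end{prop}

\begin{proof}
Let $R$ be a disc bundle about $S$, with exterior $W$. The group $L$ acts on the smooth structure set of $W$ rel boundary. The stabilizer of the identity is a quotient of a finitely generated group of normal invariants. So it suffices to show that the orbit of the identity under $I(X)$ is finite.

Let $x\in I(X)$, with $f\colon W'\to W$ and $\varphi$ as in \S2. Homotopic diffeomorphisms of closed manifolds of dimension at most $2$ are isotopic, so we may assume that $\varphi$ is the identity on $S$. By the uniqueness of tubular neighborhoods, we may assume that it is an orthogonal bundle automorphism on $R$. The groups $\pi_0,\pi_1,\pi_2$ of $O(c)$ are finite for $c\ge3$, so this automorphism can be taken from a finite list. The structure $f$ is then represented by the self-equivalence $f\varphi^{-1}$ of $W$. It has a $\Ga$-equivariant lift with boundary values in that list.

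By obstruction theory, there are finitely many such maps up to homotopy rel boundary, provided that the groups
\[
H^j(W,\partial W;\pi_jW)\cong H_{n-j}(W;\pi_jW),\qquad n-s-1\le j\le n,
\]
are finite. Since $n-j\le s+1$ and $\widetilde W$ is $(n-s-2)$-connected, we may replace $W$ by $B\Ga$ on the right.

By Alexander duality, $\widetilde W$ is homotopy equivalent to the wedge of the meridian spheres $S^{n-d_a-1}$, where $d_a=\dim X^a$. Whitehead products first appear in degree $2(n-s-1)-1>n$. So for $j\le n$ we have $\pi_jW=\bigoplus_a\pi_j(S^{n-d_a-1})$, with the summands permuted by $\Ga$, and these groups are stable. By Shapiro's lemma we are left with finitely many groups $H_{n-j}(Z_a;\pi_jS^{n-d_a-1})$, each finitely generated. The coefficients are finite unless $n-j=d_a+1$. In that case the group is torsion, because $Z_a$ acts properly on $\R^{d_a}$.
\end{proof}

\begin{prop}
The group $L$ is not finitely generated.
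\end{prop}

\begin{proof}
Let $a$ be an involution. Since $\Ga$ is cocompact, it does not preserve $X^a$, so $a$ has a conjugate $b\ne a$. Then $D=\langle a,b\rangle$ is infinite dihedral. Put $j=n+1$. By Ingredient \ref{unil}(1) and (2), it suffices to show that $U_j(D)\to U_j(\Ga)$ has infinite image.

Let $t=ab$, and let $\Pi$ be the commensurator of $\langle t\rangle$ in $\Ga$. It preserves the union of the lines parallel to an axis of $t$, together with its splitting as a product with $\R$. This gives a homomorphism $\Pi\to\Isom(\R)=\R\rtimes\Z/2$. Choose the coordinate so that $a$ acts by $-1$ and $t$ by a unit translation. Composing with a $\Q$-linear retraction $\R\to\Q$ gives a homomorphism
\[
\Pi\longrightarrow D_\Q:=\Q\rtimes\Z/2
\]
which is injective on $D$. We write $t^q$ for the translation by $q\in\Q$.

By the Farrell--Jones conjecture and \cite[Theorem 2.3]{LW}, $U_j(\Ga)$ is a direct sum indexed by the conjugacy classes of commensurability classes of infinite cyclic subgroups. The summand of $\langle t\rangle$ is $H_j^\Pi(E_{\mathcal F}\Pi,\underline E\Pi;\mathbf L^{-\infty})$, where $\mathcal F$ consists of the finite subgroups and those commensurable with $\langle t\rangle$. Both $U_j(D)\to U_j(\Ga)$ and $U_j(D)\to U_j(\Pi)$ factor through this summand. Hence an element of $U_j(D)$ which dies in $U_j(\Ga)$ dies in $U_j(D_\Q)$. It then dies in $U_j(D')$ for some $D'=\langle a,t^{1/k}\rangle$.

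\smallskip
\emph{Let $j\equiv3\pmod4$.} Induce from $D$ to $D'$ and restrict back to $D$. Restriction preserves the subgroups coming from finite subgroups, so it is defined on $U_j$. In the double coset formula, the terms with cyclic intersection vanish in $U_j(D)$. The others correspond to the normalizer of $D$ in $D'$, modulo $D$. So the composite is the identity for $k$ odd, and $1+\sw$ for $k$ even. Thus the kernel of $U_j(D)\to U_j(\Ga)$ lies in that of $1+\sw$, and Ingredient \ref{unil}(4) applies.

\smallskip
\emph{Let $j\equiv2\pmod4$.} We use forms of the type introduced by Cappell \cite{Ca2}. For odd $r>0$, let $x_r\in L_2(\Z D)$ be the form with basis $e,f$ and
\[
\lambda(e,f)=1,\qquad\mu(e)=a,\qquad\mu(f)=at^r .
\]
Let $\mathbb K=\mathbb F_2(z)$. Let $D'$ act on $\mathbb K^2$, with $a$ exchanging the coordinates and $t^{1/k}=\mathrm{diag}(z,z^{-1})$. This preserves the bilinear form $v_1w_2+v_2w_1$. Tensoring with it and taking the Arf invariant gives a homomorphism
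\[
L_2(\Z D')\to\mathbb K/\{y^2+y\}.
\]
The classes from finite subgroups come from $L_2(\Z)$, so they go to constants. The image of $x_r$ is $z^{kr}+z^{-kr}$. Modulo the elements $y^2+y$, we may replace $k$ by its odd part. Then for $r\ne r'$ the image of $x_r-x_{r'}$ has a pole of odd order at $0$, so it is not of the form $y^2+y+\text{constant}$. Hence the $x_r$ are distinct in $U_j(D')$ for every $k$, and so they are distinct in $U_j(\Ga)$.
\end{proof}

\section{Locally symmetric manifolds}

\begin{proof}[Proof of Theorem \ref{main}]
Let $F\le\Diff^+(M)$ be finite. By \cite{Bo} and \cite{Mo}, $F$ maps isomorphically onto a subgroup $G$ of $\Isom^+(M)\le\Out(\La)$. As $\La$ has trivial center, conjugation identifies the group of lifts of $F$ with the preimage of $G$ in $\Aut(\La)$, which is $\Ga_G$. So $F$ determines a model for $\Ga_G$. An equivalence between two such models descends to a diffeomorphism of $M$, homotopic to the identity, which conjugates the two finite groups. If $\Isom^+(M)$ is admissible, so are its finitely many subgroups, and Theorem \ref{npc}(a) gives finitely many conjugacy classes.

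Otherwise, Theorem \ref{npc}(b) gives infinitely many models over $M$ for some $\Ga_C$, and each of them yields a cyclic subgroup of $\Diff^+(M)$. If two of these subgroups are conjugate, the models are equivalent after twisting by an automorphism of $\Ga_C$ which preserves $\La$. Such an automorphism is determined by its restriction to $\La$, since $\La$ has trivial centralizer in $\Ga_C$. Inner automorphisms do not change the class of a model. So each conjugacy class accounts for at most $|\Out(\La)|$ of the models, and there are infinitely many classes.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hyp}]
Let $q$ be the given form. The cyclic permutation of $x_1,\dots,x_p$ induces an isometry of $M$ of order $p$ with fixed points. Any isometry of order $p$ fixing a point of $M$ has a lift of order $p$ which fixes a point above it and normalizes $\La$. The group $SO(q)$ is of adjoint type, as $p+2$ is odd, and $\La$ is Zariski dense in it. So the lift is a matrix over $\Q(\sqrt2)$.

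The cyclotomic polynomial $\phi_p$ is irreducible over this field, and $2(p-1)>p+2$. Hence the characteristic polynomial of the lift is $\phi_p(z)(z-1)^3$. Its fixed set is thus a hyperbolic plane, and every primitive $p$-th root of unity occurs in the normal representation.

So a group of isometries of order $p$ is admissible if and only if it acts freely or $2$ has even order modulo $p$. Now apply Theorem \ref{npc} to these groups, as in the preceding proof. The last assertion follows from part (c).
\end{proof}

\end{document}
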